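\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem*{thmA}{Theorem \ref{ellis}}
\newtheorem*{thmB}{Theorem \ref{haar}}
\newtheorem*{thmC}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\vp}{\varphi}

\begin{document}
\begin{center}
{\large\bf The quantum Ellis joint continuity theorem in the locally compact case}
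\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\it We extend the quantum Ellis theorem of Das and Mrozinski from compact to locally compact semitopological quantum semigroups, using only one of their two cancellation laws. A left invariant weight and the right weak cancellation law force the coproduct to be jointly continuous. If there is also a right invariant weight, which is automatic in the compact case, the semigroup is a locally compact quantum group. The weights are not assumed to be faithful or KMS. We deduce a locally compact converse Haar's theorem, and show by examples that neither hypothesis for joint continuity can be dropped.}
\end{abstract}

\section{Introduction}

A separately continuous product on a semigroup need not be jointly continuous, even if the semigroup is compact. Two classical results give conditions under which a locally compact semigroup with such a product is a topological group:
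\begin{itemize}
\item[(a)] by the theorem of Ellis \cite{Ellis}, it suffices that the semigroup be a group in the algebraic sense;
\item[(b)] in the converse of Haar's theorem \cite{MukT}, the hypothesis is instead a neutral element together with an invariant measure of full support.
\end{itemize}

Daws \cite{Daws} found a notion of separate continuity for noncommutative C*-algebras. With it, Das and Mrozinski \cite{DM} obtained quantum forms of (a) and (b) in the compact case. Their main theorem \cite[Theorem 4.5]{DM} characterises compact quantum groups, among compact semitopological quantum semigroups, by a left and a right weak cancellation law. For jointly continuous coproducts this is due to Murphy and Tuset \cite{MT}. The proof in \cite{DM} splits the regular representation into finite-dimensional pieces, so it depends on compactness in an essential way.

The classical results concern locally compact spaces, and our aim is to reach that generality. The theorem of \cite{DM} does not carry over word for word: Example \ref{ex1} is a commutative locally compact monoid which has both weak cancellation laws and is not jointly continuous. As in the theory of Kustermans and Vaes \cite{KV1,KV2}, we therefore put invariant weights among the hypotheses. Nothing else has to be added, and one cancellation law can be discarded. Our weights are \emph{proper}, i.e.\ nonzero, densely defined and lower semicontinuous. No faithfulness or KMS condition is imposed.

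\begin{thmA}[\bf Quantum Ellis joint continuity theorem]
Let $\bS$ be a locally compact semitopological quantum semigroup.
\begin{enumerate}
\item If $\bS$ has the right weak cancellation law and a left invariant proper weight, then $\bS$ is jointly continuous.
\item $\bS$ is a locally compact quantum group if and only if it has a left invariant proper weight, a right invariant proper weight, and at least one of the two weak cancellation laws.
\end{enumerate}
\end{thmA}

We also obtain a locally compact form of (b), which extends \cite[Theorem 5.2]{DM} and \cite[Theorem 4.2]{BMT}.

\begin{thmB}[\bf Quantum converse Haar's theorem]
A locally compact semitopological quantum semigroup $(A,\Delta)$ with a faithful left invariant proper weight and a right invariant proper weight is a reduced locally compact quantum group, provided that the closed linear span of the slices $(\id\ot\mu)\Delta(a)$ is $A$.
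\end{thmB}

Both statements come from the next one. Its last part says that half of each of the two assumptions in \cite[Theorem 3.15]{DM} is superfluous.

\begin{thmC}
Let $\bS=(A,\Delta)$ be a locally compact semitopological quantum semigroup with a left invariant proper weight $\vp$, such that the closed linear span of the elements $(\id\ot\vp)((1\ot b^*)\Delta(a))$ is $A$. Then:
\begin{enumerate}
\item $\bS$ is jointly continuous;
\item if $\bS$ has a right invariant proper weight, it is a locally compact quantum group;
\item if $A$ is unital, $\bS$ is a compact quantum group.
\end{enumerate}
\end{thmC}

We do not settle whether the right invariant weight can be omitted when $A$ is not unital; see the end of Section \ref{sec4}.

Section \ref{sec2} contains the definitions and the results which we quote. Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} gives the Ellis theorem and three examples which limit any weakening of its hypotheses. Section \ref{sec5} treats the converse Haar's theorem.

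\section{Locally compact semitopological quantum semigroup}\label{sec2}

We write $\ot$ for the minimal C*-tensor product and the Hilbert space tensor product, $\otol$ for the von Neumann tensor product, and $[X]$ for the norm closed linear span of $X$. A C*-algebra $A$, its multiplier algebra $M(A)$ and its bidual $A^{**}$ act on the universal Hilbert space $\clk$. Thus every element of $A^*$ is a vector functional $\omega_{\alpha,\beta}=\langle\,\cdot\,\alpha,\beta\rangle$. Normal extensions to $A^{**}$ are denoted by the same symbol as the original map, and $\bar\mu(x):=\overline{\mu(x^*)}$. A vector $\zeta\in H$ is also viewed as an operator $\mathbb C\to H$, with adjoint $\zeta^*$. We use leg notation; in particular $U_{21}$ is the flip of $U$.

\subsection{Classical locally compact semitopological semigroup}\label{classical}

Let $S$ be a second countable locally compact Hausdorff semigroup with separately continuous product. For $f\in C_0(S)$, the function $\Delta(f)(s,t):=f(st)$ is bounded and Borel, so it defines an element of $C_0(S)^{**}\otol C_0(S)^{**}$. By dominated convergence, integrating one variable against a finite measure gives a bounded continuous function of the other. This is the model for the next definition.

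\subsection{Locally compact semitopological quantum semigroup}

\begin{dfn}
A \emph{locally compact semitopological quantum semigroup} is a pair $\bS=(A,\Delta)$, where $A\neq0$ is a C*-algebra and $\Delta:A\to A^{**}\otol A^{**}$ is a $*$-homomorphism such that
\begin{itemize}
\item the normal extension of $\Delta$ is unital and coassociative;
\item the \emph{left slices} $(\mu\ot\id)\Delta(a)$ and the \emph{right slices} $(\id\ot\mu)\Delta(a)$ belong to $M(A)$ for all $a\in A$, $\mu\in A^*$.
\end{itemize}
We call $\bS$ \emph{jointly continuous} if $\Delta$ is a non-degenerate $*$-homomorphism from $A$ to $M(A\ot A)$. Composing $\Delta$ with the flip gives the opposite semigroup $\bS^{\rm op}$.
\end{dfn}

For unital $A$ these are exactly the compact semitopological quantum semigroups of \cite{Daws,DM}. We put $\mu\star\nu:=(\mu\ot\nu)\circ\Delta$ for $\mu,\nu\in A^*$.

\subsection{Weights and quantum groups}\label{quoted}

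Let $\vp$ be a proper weight on $A$, with GNS construction $(H,\pi,\Lambda)$. The following facts, due to Combes and Baaj, can be found in \cite[Sections 1 and 2]{KV0}. The representation $\pi$ is non-degenerate. The formula
\[
\vp(x):=\sup\{\theta(x):\theta\in A^*_+,\ \theta\le\vp\}
\]
extends $\vp$ to a normal semifinite weight on $A^{**}$, which factors through $\pi(A^{**})$ and has the same GNS space. Put
\[
\NN_\vp:=\{x\in A^{**}:\vp(x^*x)<\infty\},\qquad \nn_\vp:=\NN_\vp\cap A .
\]
The map $\Lambda:\NN_\vp\to H$ is closed for the ultraweak and weak topologies, and $\nn_\vp$ is a core for it. For $\theta\in A^*_+$ with $\theta\le\vp$ there is a positive contraction $T_\theta$ with $\langle T_\theta\Lambda(x),\Lambda(y)\rangle=\theta(y^*x)$, and $1$ is a strong limit of such operators.

A locally compact quantum group $\G$ in the sense of \cite{KV2} is a von Neumann algebra $M$ with a normal unital coassociative $*$-homomorphism $\Delta_M:M\to M\otol M$, a left invariant and a right invariant normal semifinite faithful weight. Invariance is required only on positive elements of finite weight, and then holds on all of $M_+$ \cite[Proposition 3.1]{KV2}. The multiplicative unitary $W\in M\otol B(H)$ is determined by $(\omega\ot\id)(W^*)\Lambda(x)=\Lambda((\omega\ot\id)\Delta_M(x))$, and $C_0(\G):=[(\id\ot\omega)(W):\omega\in B(H)_*]$.

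We need the following properties of the universal version $(C_0^u(\G),\Delta_u)$; see \cite{Kus} and \cite[Section 2]{BSV}. Put $B=C_0^u(\G)$. Then $[(1\ot B)\Delta_u(B)]=[(B\ot1)\Delta_u(B)]=B\ot B$. There is a unitary $\WW\in M(B\ot B_0(H))$ whose slices $(\id\ot\omega)(\WW)$ are dense in $B$. If $\pi_u:B\to C_0(\G)$ is the canonical surjection, then
\[
(\pi_u\ot\id)\WW=W,\quad(\Delta_u\ot\id)\WW=\WW_{13}\WW_{23},\quad
(\id\ot\pi_u)\Delta_u(b)=\WW^*(1\ot\pi_u(b))\WW .
\]
Finally, every unitary $Y$ on a Hilbert space $K\ot H$ which satisfies
\begin{equation}\label{pent}
Y_{12}Y_{13}W_{23}=W_{23}Y_{12}
\end{equation}
equals $(\Phi\ot\id)(\WW)$ for a non-degenerate representation $\Phi$ of $B$ on $K$.

\begin{dfn}\label{isqg}
We say that $\bS=(A,\Delta)$ \emph{is a locally compact quantum group} if it is jointly continuous and, for some $\G$, the map $\pi_u$ factors into coproduct preserving surjections $C_0^u(\G)\to A\to C_0(\G)$. It is \emph{reduced} if the second map is injective.
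\end{dfn}

For unital $A$ this means that $\bS$ is a compact quantum group in the sense of Woronowicz \cite{Wor}.

\section{The general framework}\label{sec3}

Throughout this section $\bS=(A,\Delta)$ is a locally compact semitopological quantum semigroup.

\subsection{Some observations}

\begin{dfn}
A proper weight $\vp$ on $A$ is \emph{left invariant} if $\vp((\omega\ot\id)\Delta(a))=\vp(a)$ for every $a\in A_+$ and every state $\omega$ of $A$. It is \emph{right invariant} if it is left invariant on $\bS^{\rm op}$.
\end{dfn}

We consider three assumptions.

\begin{ass}\label{a1}
$\bS$ has a left invariant proper weight $\vp$, with GNS construction $(H,\pi,\Lambda)$.
\end{ass}
\begin{ass}\label{a2}
$[(\id\ot\vp)((1\ot b^*)\Delta(a)):a,b\in\nn_\vp]=A$.
\end{ass}
\begin{ass}\label{a3}
$\bS$ has a right invariant proper weight $\psi$, with GNS construction $(H',\pi',\Gamma)$.
\end{ass}

The expression in Assumption \ref{a2} stands for the element $\mu\mapsto\vp(b^*(\mu\ot\id)\Delta(a))$ of $A^{**}$. It is well defined by the next lemma, which is the usual construction of the regular representation.

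\begin{lmma}\label{reg}
Under Assumption \ref{a1} there is an isometry $U\in A^{**}\otol B(H)$ such that $\lambda(\mu):=(\mu\ot\id)(U)$ satisfies
\begin{equation}\label{lam}
\lambda(\mu)\Lambda(x)=\Lambda((\mu\ot\id)\Delta(x))\qquad(\mu\in A^*,\ x\in\NN_\vp).
\end{equation}
We have $\lambda(\mu\star\nu)=\lambda(\nu)\lambda(\mu)$ and
\begin{equation}\label{corep}
(\Delta\ot\id)(U)=U_{23}U_{13},\qquad U(1\ot\pi(x))=(\id\ot\pi)(\Delta(x))\,U\quad(x\in A^{**}).
\end{equation}
Moreover, $\vp$ is left invariant on all positive elements of $A^{**}$ of finite weight.
\end{lmma}

\begin{proof}
Let $(f_k)$ be an orthonormal basis of $\clk$, and let $\alpha\in\clk$, $a\in\nn_\vp$. The elements $a_k:=(\omega_{\alpha,f_k}\ot\id)\Delta(a)$ satisfy $\sum_ka_k^*a_k=(\omega_{\alpha,\alpha}\ot\id)\Delta(a^*a)$. Normality and invariance of $\vp$ give $\sum_k\|\Lambda(a_k)\|^2=\|\alpha\|^2\|\Lambda(a)\|^2$. By polarisation,
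\[
U(\alpha\ot\Lambda(a)):=\sum_kf_k\ot\Lambda(a_k)
\]
defines an isometry. Since $(\omega_{\alpha,\beta}\ot\id)\Delta(a)=\sum_k\langle f_k,\beta\rangle a_k$ and $\Lambda$ is closed, \eqref{lam} holds for $\mu=\omega_{\alpha,\beta}$ and $x\in\nn_\vp$. It extends to $\NN_\vp$ because $\nn_\vp$ is a core. In particular $(\omega_{\alpha,\beta}\ot\id)(U)$ depends only on $\omega_{\alpha,\beta}|_A$, so $U\in A^{**}\otol B(H)$.

Reading the first computation backwards with $x\in\NN_\vp$ in place of $a$ gives the last assertion. Coassociativity and \eqref{lam} give $\lambda(\mu\star\nu)=\lambda(\nu)\lambda(\mu)$, which is the first identity in \eqref{corep}. The second follows from $(xa)_k=\sum_l(\omega_{f_l,f_k}\ot\id)(\Delta(x))\,a_l$ and the closedness of $\Lambda$.
\end{proof}

The \emph{coefficients} of $U$ are the elements
\[
c(\zeta,\eta):=(1\ot\eta^*)U(1\ot\zeta)\in A^{**}\qquad(\zeta,\eta\in H).
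\]
Assumption \ref{a2} says that their closed span is $A$. In particular it makes $\lambda$ injective. By \eqref{lam},
\begin{equation}\label{theta}
c(\Lambda(a),T_\theta\Lambda(b))=(\id\ot\theta)((1\ot b^*)\Delta(a))\qquad(a,b\in\nn_\vp,\ 0\le\theta\le\vp).
\end{equation}
The vectors $T_\theta\Lambda(b)$ are total in $H$. With the Hahn--Banach theorem this gives the following.

\begin{lmma}\label{crit}
Suppose that Assumption \ref{a1} holds and all right slices belong to $A$. Then all coefficients of $U$ belong to $A$, and Assumption \ref{a2} holds if and only if $\lambda$ is injective.
\end{lmma}

Under Assumption \ref{a3} we may apply Lemma \ref{reg} to $\bS^{\rm op}$. We get an isometry $V\in B(H')\otol A^{**}$ such that, with $\rho(\mu):=(\id\ot\mu)(V)$,
\begin{equation}\label{V}
\begin{gathered}
\rho(\mu)\Gamma(x)=\Gamma((\id\ot\mu)\Delta(x))\quad(x\in\NN_\psi),\qquad(\id\ot\Delta)(V)=V_{12}V_{13},\\
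V(\pi'(x)\ot1)=(\pi'\ot\id)(\Delta(x))\,V\quad(x\in A^{**}).
\end{gathered}
\end{equation}

\subsection{Preliminary results}

Fix an orthonormal basis $(e_i)$ of $H$. We obtain joint continuity first, before knowing whether $U$ is unitary. The use of Dini's theorem follows \cite[Lemma A.3]{KV1} and \cite{Daws}, and the second inclusion below adapts \cite[Lemma 3.4]{DM}.

\begin{ppsn}\label{joint}
Under Assumptions \ref{a1} and \ref{a2},
\begin{equation}\label{incl}
\Delta(A)(A\ot1)\subset A\ot A\subset[(1\ot A)\Delta(A)].
\end{equation}
Hence $\bS$ is jointly continuous and all left slices belong to $A$.
\end{ppsn}

\begin{proof}
Since $U$ is an isometry,
\[
\sum_ic(\zeta,e_i)^*c(\zeta,e_i)=\|\zeta\|^21,\qquad\sum_ic(e_i,\eta)c(e_i,\eta)^*\le\|\eta\|^21 .
\]
Let $b\in A$. The partial sums of $\sum_ib^*c(\zeta,e_i)^*c(\zeta,e_i)b$ lie in $A$ and increase to $\|\zeta\|^2b^*b\in A$. By Dini's theorem on the quasi-state space of $A$, they converge in norm.

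The identities $(\Delta\ot\id)(U)=U_{23}U_{13}$ and $U_{13}=U_{23}^*(\Delta\ot\id)(U)$ give
\begin{align*}
\Delta(c(\zeta,\eta))(b\ot1)&=\sum_i\big(1\ot c(e_i,\eta)\big)\big(c(\zeta,e_i)b\ot1\big),\\
c(\zeta,\eta)\ot b^*&=\sum_i\big(1\ot c(\eta,e_i)b\big)^*\,\Delta(c(\zeta,e_i)).
\end{align*}
Apply the inequality $\|\sum x_iy_i\|^2\le\|\sum x_ix_i^*\|\,\|\sum y_i^*y_i\|$ to the tails of these series. In each case one factor is bounded and the other tends to $0$, so both series converge in norm. The coefficients are total in $A$, so \eqref{incl} follows.

The first inclusion and its adjoint give $\Delta(A)\subset M(A\ot A)$, and the second gives non-degeneracy. The functionals $\mu(\,\cdot\,b)$ are norm dense in $A^*$, so the first inclusion also shows that the left slices lie in $A$.
\end{proof}

In Lemmas \ref{inter}--\ref{faith} all three assumptions are in force. On $H'\ot H$ consider the isometries
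\[
U_0:=(\pi'\ot\id)(U),\qquad V_0:=(\id\ot\pi)(V).
\]
Let $\mathcal X$ be the set of the bounded operators $X=X_{d,\zeta}:H\to H'$ given by
\begin{equation}\label{X}
Xe:=(1\ot\zeta^*)\,U_0^*V_0\,(\Gamma(d)\ot e)\qquad(d\in\nn_\psi,\ \zeta\in H).
\end{equation}
Let $K:=[X^*H':X\in\mathcal X]\subset H$ and $L:=[XH:X\in\mathcal X]\subset H'$. By \eqref{X},
\begin{equation}\label{range}
U_0^*V_0(H'\ot H)\subset L\ot H .
\end{equation}
The idea of using the right weight to control the left regular representation comes from \cite[Section 3]{KV1}; see also \cite{VD}. Those arguments use modular theory, which is not available here.

\begin{lmma}\label{inter}
\begin{enumerate}
\item For $X=X_{d,\zeta}$ and $e\in H$, the element $x_e:=c(\pi(d^*)\zeta,e)^*$ lies in $\nn_\psi$, and $\Gamma(x_e)=Xe$.
\item For $X\in\mathcal X$ we have $V(X\ot1)=(X\ot1)U_{21}^*$ and $V^*(X\ot1)=(X\ot1)U_{21}$. In particular $K$ reduces every $\lambda(\mu)$.
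\item $L$ is nonzero and $\pi'(A)$-invariant, $L\ot\clk$ reduces $V$, and $V$ is unitary on $L\ot\clk$.
\end{enumerate}
\end{lmma}

\begin{proof}
1. By \eqref{corep}, $(1\ot\pi(d))U^*=U^*(\id\ot\pi)\Delta(d)$. Hence
\[
x_e=\sum_ic(\zeta,e_i)^*d_i,\qquad d_i:=(\id\ot\omega_{e,e_i}\circ\pi)\Delta(d),
\]
with bounded, strongly convergent partial sums. By \eqref{V}, $\Gamma(d_i)=(1\ot e_i^*)V_0(\Gamma(d)\ot e)$. So $\sum_i\pi'(c(\zeta,e_i)^*)\Gamma(d_i)$ converges to $Xe$. The claim follows because $\Gamma$ is closed.

2. From $(\Delta\ot\id)(U^*)=U_{13}^*U_{23}^*$ we get $(\id\ot\mu)\Delta(x_e)=x_f$, where $f=(\mu\ot\id)(U^*)e$. Applying $\Gamma$ gives $\rho(\mu)X=X(\mu\ot\id)(U^*)$, which is the first identity. To get the second, multiply by $V^*$ on the left and by $U_{21}$ on the right. The adjoints of the two identities show that $K\ot\clk$ is invariant under $U_{21}$ and $U_{21}^*$.

3. By part 2, $L\ot\clk$ reduces $V$, and $VV^*(X\ot1)=(X\ot1)U_{21}^*U_{21}=X\ot1$. So $V$ is unitary on $L\ot\clk$. As $d,\zeta,e$ vary, the elements $x_e$ are total in $A$. If $L=0$, they all lie in the closed subspace $\{a:\psi(a^*a)=0\}$, which forces $\psi=0$. Thus $L\ne0$. Finally $L\ot H=V_0(L\ot H)$, so \eqref{range} gives $U_0^*(L\ot H)\subset L\ot H$. Therefore $L$ is invariant under all $\pi'(c(\zeta,\eta)^*)$, and hence under $\pi'(A)$.
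\end{proof}

The density condition on the other side is now a consequence.

\begin{lmma}\label{other}
The coefficients of $V$ have closed span $A$. Thus $\bS^{\rm op}$ satisfies all three assumptions, with $\vp$ and $\psi$ interchanged.
\end{lmma}

\begin{proof}
The left slices lie in $A$ by Proposition \ref{joint}. By Lemma \ref{crit} for $\bS^{\rm op}$, it suffices to show that $\rho$ is injective. Suppose $\rho(\bar\nu)=0$. By Lemma \ref{inter}, $X\lambda(\nu)^*=0$ for all $X\in\mathcal X$, so $\lambda(\nu)K=0$. As $K$ is reducing, $\lambda(\nu)H\subset K^\perp$.

Choose a nonzero $\theta\in A^*_+$ with $\theta\le\psi$. Let $b\in A$ and $\chi:=\theta(\,\cdot\,b)$. If $e\in K^\perp$ and $c=c(\pi(d^*)\zeta,e)$, then $\psi(cc^*)=\|X_{d,\zeta}e\|^2=0$. The Cauchy--Schwarz inequality gives
\[
\langle\lambda(\chi)\pi(d^*)\zeta,e\rangle=\theta(cb)=0 .
\]
Thus $\lambda(\chi)H\subset K$. As $K$ is reducing, $\lambda(\chi)K^\perp=0$.

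It follows that $\lambda(\nu\star\chi)=\lambda(\chi)\lambda(\nu)=0$, and so $\nu\star\chi=0$. Since $b$ was arbitrary, $\nu\ot\theta$ vanishes on $[\Delta(A)(1\ot A)]$. This space contains $A\ot A$ by \eqref{incl}. Hence $\nu=0$.
\end{proof}

\begin{lmma}\label{unit}
$U$ and $V$ are unitary.
\end{lmma}

\begin{proof}
Apply Lemma \ref{inter}(3) to $\bS^{\rm op}$. We get a nonzero closed subspace $L_1\subset H$ such that $\clk\ot L_1$ reduces $U$. Since $L^\perp$ reduces $\pi'(A)$, the space $L^\perp\ot L_1$ reduces $U_0$. It also reduces $V_0$, because $L^\perp\ot\clk$ reduces $V$ and $L_1$ is $\pi(A)$-invariant. Moreover $U$ is unitary on $\clk\ot L_1$, so $U_0$ is unitary on $L^\perp\ot L_1$.

Thus $U_0^*V_0$ maps $L^\perp\ot L_1$ isometrically into itself. By \eqref{range} this space must be zero. So $L=H'$ and $V$ is unitary. By symmetry, so is $U$.
\end{proof}

We now have
\[
U_0(1\ot\pi(x))U_0^*=(\pi'\ot\pi)\Delta(x)=V_0(\pi'(x)\ot1)V_0^*\qquad(x\in A^{**}).
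\]
Hence $\pi$ and $\pi'$ have the same kernel in $A^{**}$. Put
\[
M:=\pi(A^{**}),\qquad W:=(\pi\ot\id)(U^*),\qquad\Delta_M(y):=W^*(1\ot y)W .
\]
Then $\Delta_M\circ\pi=(\pi\ot\pi)\circ\Delta$, so $\Delta_M$ is a normal unital coassociative $*$-homomorphism $M\to M\otol M$. Both $\vp$ and $\psi$ descend to normal semifinite weights on $M$. By Lemma \ref{reg} they are invariant on positive elements of finite weight.

\begin{lmma}\label{faith}
The weights $\vp$ and $\psi$ are faithful on $M$.
\end{lmma}

\begin{proof}
By Lemma \ref{other} it is enough to treat $\psi$. Let $p\in M$ be its support, so $p\neq0$, and let $q:=1-p$. Right invariance gives $\psi((\id\ot\omega)\Delta_M(q))=0$ for all normal states $\omega$. Hence $\Delta_M(q)(p\ot1)=0$, that is,
\begin{equation}\label{supp}
(1\ot q)W(p\ot1)=0 .
\end{equation}
Let $z\in B(H)$ and $z'\in B(H')$ be the smallest projections such that
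\[
W_{21}(H\ot pH)\subset zH\ot H,\qquad R:=V_0(H'\ot pH)\subset z'H'\ot H .
\]
By \eqref{supp}, $z\le p$.

\emph{Step 1: $z'X=Xz$ for $X\in\mathcal X$.} Lemma \ref{inter}(2) gives
\[
(X\ot1)W_{21}=V_0(X\ot1),\qquad(X^*\ot1)V_0=W_{21}(X^*\ot1).
\]
The first identity implies $XzH\subset z'H'$, and the second implies $X^*z'H'\subset zH$. Together these give the claim.

\emph{Step 2: $z'$ commutes with $\pi'(A)$.} By \eqref{V}, $R$ is invariant under $(\pi'\ot\pi)\Delta(A)$. Also $z'H'\ot H$ is invariant under $1\ot\pi(A)$. So the second inclusion in \eqref{incl} yields $(\pi'(A)\ot\pi(A))R\subset z'H'\ot H$. Using an approximate unit in the second leg, we get $((1-z')\pi'(a)\ot1)R=0$ for $a\in A$. The minimality of $z'$ gives $(1-z')\pi'(a)z'=0$, as required.

\emph{Step 3: $p$ is a multiplier of $\pi(A)$, and $\Delta_M(p)=p\ot1$.} By \eqref{X}, Step 1 says that $(z'\ot1)U_0^*V_0=U_0^*V_0(1\ot z)$. By Step 2, $z'\ot1$ commutes with the unitary $U_0$. Therefore $(z'\ot1)V_0=V_0(1\ot z)$. The inclusion $R\subset z'H'\ot H$ now gives $p\le z$. So $z=p$ and
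\begin{equation}\label{key}
(z'\ot1)V_0=V_0(1\ot p).
\end{equation}
The slices $(\omega\ot\id)(V_0)$ have closed span $\pi(A)$ by Lemma \ref{other}. Thus \eqref{key} shows that $\pi(A)p\subset\pi(A)$. Applying $\id\ot\Delta_M$ to \eqref{key}, and then using \eqref{key} again, we find
\[
(V_0)_{12}(V_0)_{13}\,\Delta_M(p)_{23}=z'_1\,(V_0)_{12}(V_0)_{13}=(V_0)_{12}(V_0)_{13}\,p_2 .
\]
Hence $\Delta_M(p)=p\ot1$.

\emph{Step 4: $p=1$.} Suppose not. Let $a\in A_+$ and $r\in\{p,q\}$. By Step 3 there is $b\in A_+$ with $\pi(b)=r\pi(a)r$. Choose a normal state $\omega$ of $M$ with $\omega(r)=0$. Since $\Delta_M(r)=r\ot1$, we have $(\omega\ot\id)\Delta_M(\pi(b))=0$. Left invariance gives $\vp(r\pi(a)r)=\vp(b)=0$. As $\pi(a)\le2p\pi(a)p+2q\pi(a)q$, we get $\vp(a)=0$. This contradicts $\vp\ne0$.
\end{proof}

In the compact case the third assumption follows from the other two.

\begin{lmma}\label{cpt}
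If $A$ is unital and Assumptions \ref{a1} and \ref{a2} hold, then $\vp$ is right invariant.
\end{lmma}

\begin{proof}
The dense left ideal $\nn_\vp$ contains $1$, so we may normalise $\vp$ to a state $h$. Left invariance reads $\mu\star h=\mu(1)h$. Thus $P:=\lambda(h)$ is an idempotent contraction, hence an orthogonal projection, and $P\lambda(\mu)=\mu(1)P$. In other words $(1\ot P)U=1\ot P$. As $U$ is an isometry, it must fix every vector in the range of $1\ot P$. So $\lambda(h\star\mu)=\lambda(\mu)P=\mu(1)\lambda(h)$. The injectivity of $\lambda$ gives $h\star\mu=\mu(1)h$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{main}
Let $\bS=(A,\Delta)$ be a locally compact semitopological quantum semigroup satisfying Assumptions \ref{a1} and \ref{a2}. Then:
\begin{enumerate}
\item $\bS$ is jointly continuous;
\item if Assumption \ref{a3} also holds, $\bS$ is a locally compact quantum group;
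\item if $A$ is unital, $\bS$ is a compact quantum group.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 is Proposition \ref{joint}.

For part 2, Lemma \ref{faith} shows that $\G:=(M,\Delta_M)$ is a locally compact quantum group in the sense of \cite{KV2}. By \eqref{lam} its multiplicative unitary is $W$, so $C_0(\G)=\pi(A)$ by Assumption \ref{a2}. Apply the second identity of \eqref{corep} to the first leg of $U$, and use the first identity. This gives $U_{12}W_{23}^*=W_{23}^*U_{13}U_{12}$. So the unitary $Y:=U^*$ satisfies \eqref{pent}, and $U^*=(\Phi\ot\id)(\WW)$ for a representation $\Phi$ of $C_0^u(\G)$ on $\clk$.

Comparing slices, we get $\Phi(C_0^u(\G))=A$ and $\pi\circ\Phi=\pi_u$. Since $(\Delta\ot\id)(U^*)=U_{13}^*U_{23}^*$, we also get $\Delta\circ\Phi=(\Phi\ot\Phi)\circ\Delta_u$. These are the requirements of Definition \ref{isqg}.

For part 3, Assumption \ref{a3} holds by Lemma \ref{cpt}. By Lemma \ref{other}, the inclusions \eqref{incl} hold for both $\bS$ and $\bS^{\rm op}$. Thus $\Delta(A)\subset A\ot A$ and $[(1\ot A)\Delta(A)]=[(A\ot1)\Delta(A)]=A\ot A$.
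\end{proof}

\section{Quantum Ellis joint continuity theorem}\label{sec4}

\subsection{Semigroups with one weak cancellation law}

The following conditions are taken from \cite{MT,DM}. For jointly continuous locally compact quantum semigroups, compare \cite{KKS}.

\begin{dfn}
$\bS=(A,\Delta)$ has the \emph{right weak cancellation law} if
\[
[(\id\ot\omega)((1\ot b)\Delta(a)):a,b\in A]=A
\]
for every state $\omega$ of $A$. It has the \emph{left weak cancellation law} if $\bS^{\rm op}$ has the right one.
\end{dfn}

\begin{thm}[\bf Quantum Ellis joint continuity theorem]\label{ellis}
Let $\bS$ be a locally compact semitopological quantum semigroup.
\begin{enumerate}
\item If $\bS$ has the right weak cancellation law and a left invariant proper weight, then $\bS$ is jointly continuous.
\item $\bS$ is a locally compact quantum group if and only if it has a left invariant proper weight, a right invariant proper weight, and at least one of the two weak cancellation laws.
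\end{enumerate}
\end{thm}

\begin{proof}
Assume the hypotheses of part 1. Letting $b$ run through an approximate unit, we see that all right slices lie in $A$. By Lemma \ref{crit}, so do the coefficients of $U$. By \eqref{theta}, with one fixed $\theta\ne0$, the coefficients are total in $A$. Thus Assumption \ref{a2} holds. Theorem \ref{main} now gives part 1, and also the sufficiency in part 2 when the right law is assumed. If the left law is assumed instead, then $\bS^{\rm op}$ satisfies the three assumptions, and so does $\bS$ by Lemma \ref{other}.

Conversely, let $C_0^u(\G)\to A\xrightarrow{\pi}C_0(\G)$ be as in Definition \ref{isqg}. The density conditions pass from $C_0^u(\G)$ to $A$, and slicing them gives both weak cancellation laws. Let $\vp_\G$ be the left Haar weight of $\G$. Then $\vp_\G\circ\pi$ is a proper weight on $A$. Let $\omega$ be a state of $A$ and $\theta$ a normal state of $M$. Since $(\id\ot\pi)\Delta$ is implemented by the image of $\WW$, we have $\omega\star(\theta\circ\pi)=\theta'\circ\pi$ for a normal state $\theta'$. For $a\in A_+$ and $y:=\pi((\omega\ot\id)\Delta(a))$, coassociativity gives
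\[
(\theta\ot\id)\Delta_M(y)=(\theta'\ot\id)\Delta_M(\pi(a)).
\]
As $\vp_\G$ is invariant on all of $M_+$, we get $\vp_\G(y)=\vp_\G(\pi(a))$. The right Haar weight is treated symmetrically.
\end{proof}

\begin{crlre}\label{compact}
A compact semitopological quantum semigroup is a compact quantum group if and only if it has a left invariant state $h$ such that $[(\id\ot h)((1\ot b)\Delta(a)):a,b\in A]=A$.
\end{crlre}

\begin{proof}
Sufficiency is Theorem \ref{main}(3). For necessity, take the Haar state.
\end{proof}

In the compact case the two weak cancellation laws together produce an invariant state \cite[Theorem 4.4]{DM}. So Corollary \ref{compact} contains the quantum Ellis theorem of \cite{DM}.

\subsection{The hypotheses cannot be dropped}

We first show that the weight in Theorem \ref{ellis}(1) is needed.

\begin{xmpl}\label{ex1}
Let $S$ be the set of triples $(n,v,t)\in\mathbb Z_{\ge0}\times\ell^2_{\mathbb R}\times\mathbb R$ with $\|v\|\le n$ and $|t|\le n^2$, where $\ell^2_{\mathbb R}$ has the weak topology. It is a countable disjoint union of compact metrisable spaces. The product
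\[
(n,v,t)(m,w,u):=(n+m,\ v+w,\ t+u+\langle v,w\rangle)
\]
makes $S$ a commutative semitopological monoid, so Subsection \ref{classical} applies. If $(v_k)$ is orthonormal, then $(1,v_k,0)\to(1,0,0)$, while $(1,v_k,0)^2\to(2,0,1)\ne(1,0,0)^2$. So the product is not jointly continuous.

All slices lie in $C_0(S)$, because multiplication does not decrease $n$. Suppose a measure $\mu$ annihilates all $(\id\ot\omega)((1\ot b)\Delta(f))$ for some probability measure $\omega$. Then $\int f(sx)\,d\mu(s)=0$ for all $f\in C_0(S)$ and all $x$ in the support of $\omega$. The map $s\mapsto sx$ is injective and proper, so the functions $f(\,\cdot\,x)$ exhaust $C_0(S)$, and $\mu=0$. Thus $C_0(S)$ has both weak cancellation laws.
\end{xmpl}

Next, cancellation is needed even when there is a faithful two-sided invariant state. The example rests on rapid decay. A related phenomenon, Arens regularity of the radial functions on a free group, was found by Losert \cite{Los}.

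\begin{xmpl}\label{ex2}
Let $(A_r,\Delta_r)$ be the reduced version of the free orthogonal quantum group $O_3^+$, let $(N,\Delta_N)$ be its von Neumann version, and let $h$ be the Haar trace. The irreducible representations $u^n$, $n\ge0$, have dimensions $d_n\ge2^n$ \cite{Ban}. The elements $\sqrt{d_n}\,u^n_{ij}$ form an orthonormal basis of $L^2(N,h)$. Let $\mathcal P_n$ be the span of the entries of $u^n$. By \cite{Ver} there is a polynomial $Q$ such that $\|x\|\le Q(n)\|x\|_2$ for $x\in\mathcal P_n$.

For $\mu\in N^*$ put $\mu_n:=(\mu(u^n_{ij}))_{i,j}$. The norm of $\mu$ on $(\mathcal P_n,\|\cdot\|_2)$ is $\sqrt{d_n}\|\mu_n\|_{HS}$, so $\|\mu_n\|_{HS}\le Q(n)d_n^{-1/2}\|\mu\|$. This has two consequences.
\begin{itemize}
\item[(i)] The maps $(\id\ot\mu)\Delta_r$ and $(\mu\ot\id)\Delta_r$ extend to bounded operators $L^2(N,h)\to A_r$. Indeed, their norms on $(\mathcal P_n,\|\cdot\|_2)$ are at most $Q(n)^2d_n^{-1/2}\|\mu\|$, which is summable.
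\item[(ii)] For $\mu,\nu\in N^*$ we have $(\mu\ot\nu)\Delta_r=h(\,\cdot\,k)$ for some $k\in A_r$. Indeed, on $\mathcal P_n=\mathcal P_n^*$ this functional has a density $k_n\in\mathcal P_n$ with $\|k_n\|_2=\sqrt{d_n}\|\mu_n\nu_n\|_{HS}$. Hence $\|k_n\|\le Q(n)^3d_n^{-1/2}\|\mu\|\|\nu\|$, and we take $k=\sum k_n$.
\end{itemize}
The functionals $\mu\ot\nu$ are total in the predual of $N^{**}\otol N^{**}$. So by (ii), $\Delta_r$ extends to a normal $*$-homomorphism
\[
\Delta':N\to A_r^{**}\otol A_r^{**}\subset N^{**}\otol N^{**}.
\]
By weak continuity its slice maps agree with the maps in (i), so all slices lie in $A_r$. The functional $(\mu\ot\nu)\Delta'$ is normal and has matrices $\mu_n\nu_n$. It follows that $\Delta'$ is coassociative and $h$ is invariant on both sides. Thus $(N,\Delta')$ is a compact semitopological quantum semigroup with a faithful invariant trace.

Suppose $\Delta'(N)\subset N\ot N$. Applying the canonical map $N^{**}\to N$ in both legs gives $\Delta_N(N)\subset N\ot N$. Let $E:N\otol N\to N$ be the trace preserving conditional expectation onto $\Delta_N(N)$, followed by $\Delta_N^{-1}$. Then
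\[
h(wE(x\ot y))=(h(\,\cdot\,x)\ot h(\,\cdot\,y))\Delta_N(w)\qquad(w,x,y\in N),
\]
so $E(x\ot y)\in A_r$ by (ii). Hence $N=E(\Delta_N(N))\subset A_r$. This is impossible, since an infinite-dimensional von Neumann algebra is not norm separable. So $(N,\Delta')$ is not jointly continuous.
\end{xmpl}

Finally, the sides in Theorem \ref{ellis}(1) matter. Right weak cancellation and a \emph{right} invariant state do not give joint continuity, even in the compact case.

\begin{xmpl}\label{ex3}
With the notation of Example \ref{ex2}, let $B:=N\ot M_2(\mathbb C)$ and $\delta:=\Delta'\ot\id:B\to A_r^{**}\otol B^{**}$. On $A:=A_r\oplus B$ define
\[
\Delta(a\oplus b):=\Delta_r(a)+\delta(b)+b\ot1_A .
\]
The three terms lie in orthogonal central summands of $A^{**}\otol A^{**}$, so $\Delta$ is a unital $*$-homomorphism. Its slices lie in $A$ by (i). Write $\mu=(\mu',\mu'')\in A_r^*\oplus B^*$. Then
\[
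\mu\star\nu=\big(\mu'\star\nu',\ (\mu'\ot\nu'')\delta+\nu(1)\mu''\big).
\]
This product is associative, because $\delta$ is unital and makes $B^*$ a left $A_r^*$-module. Thus $(A,\Delta)$ is a compact semitopological quantum semigroup, and every state of the form $(0,\mu'')$ is right invariant. It is not jointly continuous, since $\delta(B)\not\subset A_r\ot B$.

To check right weak cancellation, let $\omega$ be a state with GNS vector $\xi$, and let $\mu$ annihilate all $(\id\ot\omega)((1\ot c)\Delta(c'))$, $c,c'\in A$. Then $(\mu\ot\id)(\Delta(A))\xi=0$. Put $T:=(\mu'\ot\id)\Delta'$. For $a\in A_r$, $x\in N$ and $m\in M_2(\mathbb C)$ we get
\[
(Ta\oplus0)\xi=0,\qquad(0\oplus(Tx\ot m))\xi=-\mu''(x\ot m)\xi .
\]
As $M_2(\mathbb C)$ has no one-dimensional representation, the second equation forces $(0\oplus(Tx\ot1))\xi=0$. If $\mu'\ne0$, then $[A_rT(A_r)]=A_r$, because $[(1\ot A_r)\Delta_r(A_r)]=A_r\ot A_r$. The units of $A_r$ and $B$ would then both annihilate $\xi$, which is absurd. So $\mu'=0$, and the second equation gives $\mu''=0$.
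\end{xmpl}

\subsection*{A comparison with the earlier results}

In \cite{DM} joint continuity is the last step: it is read off from the finite-dimensional pieces of a regular representation already known to be unitary. Here it is the first step, and it uses only that $U$ is an isometry whose coefficients span $A$. This is why neither compactness nor the second cancellation law is needed. Lemmas \ref{inter}--\ref{faith} then take over the role of Peter--Weyl theory.

Two limitations remain. First, Theorem \ref{ellis} assumes an invariant weight, so it does not give a new proof of the classical theorem (a) for non-compact groups. Second, we have not been able to decide whether Assumption \ref{a3} follows from Assumptions \ref{a1} and \ref{a2} when $A$ is not unital. A positive answer would in particular remove the right Haar weight from the axioms of \cite{KV1}.

\section{Converse Haar's theorem for locally compact semitopological quantum semigroups}\label{sec5}

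For a faithful weight, cancellation reduces to a plain density condition.

\begin{thm}\label{haar}
Let $\bS=(A,\Delta)$ be a locally compact semitopological quantum semigroup with a faithful left invariant proper weight $\vp$ and a right invariant proper weight. Suppose that
\begin{equation}\label{dens}
[(\id\ot\mu)\Delta(a):a\in A,\ \mu\in A^*]=A .
\end{equation}
Then $\bS$ is a reduced locally compact quantum group. If $A$ is unital, the right invariant weight need not be assumed.
\end{thm}

\begin{proof}
Suppose $\lambda(\mu)=0$. Let $a\in\nn_\vp$ and $x:=(\mu\ot\id)\Delta(a)\in M(A)$. For $b\in A$ we have $\Lambda(bx)=\pi(b)\lambda(\mu)\Lambda(a)=0$, so $bx=0$ by faithfulness. Thus $x=0$. It follows that $\mu$ annihilates all right slices, and $\mu=0$ by \eqref{dens}. By Lemma \ref{crit}, Assumption \ref{a2} holds, so Theorem \ref{main} and Lemma \ref{cpt} apply. Finally $\pi$ is injective on $A$, because $\vp$ is faithful.
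\end{proof}

\begin{crlre}\label{counit}
Let $(A,\Delta)$ be a compact semitopological quantum semigroup with a faithful left invariant state and a functional $\varepsilon\in A^*$ such that $(\id\ot\varepsilon)\Delta=\id$. Then it is a coamenable compact quantum group.
\end{crlre}

\begin{proof}
Condition \eqref{dens} is immediate, so $(A,\Delta)$ is a reduced compact quantum group. We have $\lambda(\varepsilon)\lambda(\mu)=\lambda(\mu\star\varepsilon)=\lambda(\mu)$ for all $\mu$. As $U$ is unitary, $\lambda(\varepsilon)=1$. So $\varepsilon$ agrees with the counit on matrix coefficients, and the counit is bounded on the reduced algebra.
\end{proof}

\begin{rmrk}
By Example \ref{ex2}, condition \eqref{dens} cannot be removed from Theorem \ref{haar}. The same example shows that the counit cannot be removed from Corollary \ref{counit} or from \cite[Theorem 5.2]{DM}.
\end{rmrk}

\begin{rmrk}
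In Section \ref{sec3}, invariance on elements of infinite weight was used only in Step 4 of Lemma \ref{faith}. That lemma is not needed if the weights are known to be faithful on $\pi(A)''$ and $\pi'(A)''$, which is the approximate KMS condition of \cite{KV1}. So the proof of Theorem \ref{haar} also shows that in the definition of a reduced C*-algebraic quantum group \cite[Definition 4.1]{KV1}, joint continuity of the coproduct may be replaced by separate continuity, with the other axioms unchanged.
\end{rmrk}

\end{document}
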